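\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introthm}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\uno}{\mathbbm{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\PD}{{\sf PD}}
\DeclareMathOperator{\bBar}{\sf Bar}
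\DeclareMathOperator{\Conf}{\sf Conf}
\DeclareMathOperator{\Fil}{\sf Fil}
\DeclareMathOperator{\Gr}{\sf Gr}
\DeclareMathOperator{\gr}{\sf gr}
\DeclareMathOperator{\Mod}{\sf Mod}
\DeclareMathOperator{\Sym}{\sf Sym}
\DeclareMathOperator{\Tor}{\sf Tor}
\DeclareMathOperator{\Ext}{\sf Ext}
\DeclareMathOperator{\HH}{\sf HH}

\begin{document}

\title{The range of Poincar\'e/Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 2$, we determine the augmented $\cE_n$-algebras over a field of characteristic zero whose Poincar\'e/Koszul duality map is an equivalence on every zero-pointed manifold.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper concerns a question of Ayala \& Francis: for which coefficients does factorization homology satisfy Poincar\'e duality? We answer it for chain complexes in characteristic zero, in every dimension $n\geq 2$. The answer is a dichotomy, and it assumes no finiteness or boundedness of the coefficients. We first review the question and what is known about it.

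\smallskip

In \cite{ZP}, Ayala \& Francis associate to an augmented $\cE_n$-algebra $A$ and a framed zero-pointed $n$-manifold $M_\ast$ the Poincar\'e/Koszul duality map
\[
\PD\colon \int_{M_\ast}A\longrightarrow \int^{M_\ast}\bBar^n A~.
\]
On $\RR^n$, this map is an equivalence exactly when $A$ is recovered from its $n$-fold bar construction, that is, when $A$ belongs to a Koszul duality. Their main theorem says that this local condition implies duality on all $M_\ast$, provided the monoidal structure is Cartesian and has certain exactness properties. This includes the non-abelian Poincar\'e duality of \cite{HA}. It leaves out chain complexes with their tensor product, where the local condition is not enough (Example~\ref{ex.circle}).

\smallskip

Later work gives sufficient conditions in the linear setting. In \cite{PKD}, Ayala \& Francis identify the target of $\PD$ with the limit of the Goodwillie tower of the source. They prove duality when the augmentation ideal is connected, and when it is $(-n)$-coconnective over a field. They also treat Artin algebras, and obtain a duality for all algebras by replacing the Koszul dual with a formal moduli problem. Matsuoka \cite{matsuoka} proves a Poincar\'e duality theorem for complete, positively filtered algebras, and Amabel \cite{amabel} extends the connected case to general operads. Heuts \cite{heuts} settles the local question, by identifying the algebras recovered from their Koszul duals as the nilcomplete ones. We know of no earlier classification of the algebras for which duality holds globally.

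\smallskip

In {\bf Section 1} we describe $\PD$ as a completion. We also introduce a test manifold
\[
W_\ast~:=~\bigvee_{0\leq i<n}S^i\times\RR^{n-i}~,
\]
whose zero-point is the wedge point. Its factorization homology is $\bigotimes_{i<n}\bBar^iA$. In {\bf Section 2} we prove sufficient conditions, weakening connectedness to nilpotence.

\smallskip

The main work is the converse, in {\bf Section 3}. Factorization homology takes wedge sums to tensor products, while a tensor square of complete objects is rarely complete. Duality therefore forbids arbitrarily long nonzero products in a fixed degree of the homology of $\int_{W_\ast}A$. For $n\geq 3$ the Hopf algebra structure of the bar constructions supplies such products unless $A$ lies in one of two ranges of degrees. For $n=2$ the classes we need do not in general exist in the homology of $A$. We construct them on a finite module, using formality of the little disks operad and an argument in commutative algebra which is given in the {\bf Appendix}. The outcome is the following.

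\begin{introthm}[Main Theorem]\label{main}
Let $\Bbbk$ be a field of characteristic zero, and let $n\geq 2$. For an augmented $\cE_n$-algebra $A$ over $\Bbbk$, with augmentation ideal $\ov A$, the following are equivalent.
\begin{enumerate}
\item The map $\PD$ is an equivalence for every framed zero-pointed $n$-manifold.
\item The map $\PD$ is an equivalence for the fourfold wedge sum $W_\ast^{\vee 4}$.
\item One of the following holds:
\begin{enumerate}
\item $A$ is connective and the ideal $\pi_0\ov A\subset \pi_0A$ is nilpotent;
\item $\pi_d\ov A=0$ for all $d>-n$.
\end{enumerate}
\end{enumerate}
\end{introthm}

The bound $n\geq 2$ is sharp (Example~\ref{ex.one}). The sufficiency of (3b) is essentially due to \cite{PKD}, as is that of (3a) for connected or Artin algebras. The sufficiency of (3a) holds well beyond fields, for instance in spectra.

\begin{introthm}\label{connective}
Let $n\geq 1$. Let $\cV$ be a presentably symmetric monoidal stable $\infty$-category with a left complete $t$-structure whose connective objects include the unit and are closed under tensor product. If $A$ is a connective augmented $\cE_n$-algebra in $\cV$ and $\pi_0\ov A$ is nilpotent, then $\PD$ is an equivalence for every framed zero-pointed $n$-manifold. For a connective algebra over any field, this nilpotence is also necessary, already for $\RR^n\sqcup\RR^n$.
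\end{introthm}

In positive characteristic we prove the dichotomy up to one degree at each end.

\begin{introthm}\label{charp}
Let $\Bbbk$ be a field of characteristic $p>0$, let $n\geq 3$, and let $A$ be an augmented $\cE_n$-algebra over $\Bbbk$ satisfying condition~(1) of Theorem~\ref{main}. Then $\bBar A$ is connective or $\bBar^{n-1}A$ is coconnective. If moreover $\pi_0\bBar A\cong \Bbbk\cong\pi_0\bBar^{n-1}A$, then condition~(3) holds.
\end{introthm}

\begin{remark}
Condition (3) implies condition (1) over every field. In positive characteristic we do not know whether the last hypothesis of Theorem~\ref{charp} can be dropped, nor whether the dichotomy holds for $n=2$. Our converses use non-compact manifolds, and make no claim about duality on closed manifolds alone.
\end{remark}

\subsubsection*{\bf Conventions}
We use $\infty$-categories as in \cite{HA}. Manifolds are framed and algebras are augmented. An algebra is an $\cE_n$-algebra unless we say otherwise, and $\ov R$ is the augmentation ideal of $R$. Grading is homological. For a complex $X$ we write $\pi_\ast X$ for its homology, and we write $X\geq m$ or $X\leq m$ if this homology is concentrated in those degrees.

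\section{Filtered factorization homology}

Throughout this section we fix the following.
\begin{itemize}
\item An integer $n\geq 1$.
\item A presentably symmetric monoidal stable $\infty$-category $\cV$, with unit $\uno$.
\end{itemize}

\subsection{Recollections}
A zero-pointed manifold has the form $M_\ast=\ast\amalg_{\partial_L}(\ov M\smallsetminus\partial_R)$, where $\ov M$ is a compact manifold with interior $M$ and boundary $\partial_L\sqcup\partial_R$. Exchanging $\partial_L$ and $\partial_R$ gives its negation $M_\ast^\neg$. We use the following facts from \cite[\S\S2--3]{ZP} and \cite{fact}.
\begin{itemize}
\item[(R1)] The object $\int_{M_\ast}A$ is a colimit of tensor powers of $A$. It takes wedge sums to tensor products, and $\int_{(\RR^n)^+}A\simeq\bBar^nA$.
\item[(R2)] It satisfies $\ot$-excision, and $\int_{M_\ast}A\simeq \uno\ot_{\int_{\partial_L\times\RR}A}\int_MA$. So, by handle decompositions, it is obtained from $\uno$ and $A$ by finitely many two-sided bar constructions, in a pattern depending only on $M_\ast$.
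\item[(R3)] The object $\int^{M_\ast}C$ is a limit of tensor powers of the coalgebra $C$. Negation identifies its indexing category with the opposite of that for $\int_{M_\ast^\neg}$.
\end{itemize}
Let $\FF V$ denote the free algebra on $V\in\cV$. It satisfies $\bBar^n\FF V\simeq\uno\oplus\Sigma^nV$. We need only the free case of the comparison of towers in \cite{PKD}.

\begin{theorem}[Ayala--Francis {\cite[\S2]{PKD}}]\label{free}
For $A=\FF V$, the map $\PD$ is the canonical map
\[
\bigoplus_{i\geq 0}\Conf_i(M_\ast)\underset{\Sigma_i}\ot V^{\ot i}\longrightarrow\prod_{i\geq 0}\Conf_i(M_\ast)\underset{\Sigma_i}\ot V^{\ot i}~,
\]
where $\Conf_i(M_\ast)$ is the pointed space of ordered configurations in $M_\ast$.
\end{theorem}

\subsection{Filtered objects}
Let $\Fil(\cV)$ be the $\infty$-category of towers $X=(F^0X\leftarrow F^1X\leftarrow\cdots)$, and $\Gr(\cV)$ that of objects graded by a weight in $\NN$. Both carry Day convolution. The functors $F^0$ and $\gr$ are symmetric monoidal and preserve limits and colimits, so they commute with the formation of $\PD$.

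We abbreviate $F^0X/F^jX$ as $X/F^j$. We say $X$ is \emph{complete} if $\lim_jF^jX\simeq 0$. Complete objects are closed under limits, cofibers and retracts. For $V\in\cV$, we write $V(1)$ for the tower $(V=V\leftarrow 0\leftarrow\cdots)$, and also for its associated graded.

\begin{lemma}\label{pro}
For $X,Y\in\Fil(\cV)$, the towers $\{(X\ot Y)/F^j\}_j$ and $\{X/F^a\ot Y/F^a\}_a$ are equivalent as pro-objects under $F^0X\ot F^0Y$.
\end{lemma}

\begin{proof}
Define $X_{<a}$ by $F^jX_{<a}=F^jX/F^{\max(a,j)}X$. Consider the double tower $(a,j)\mapsto(X_{<a}\ot Y_{<a})/F^j$. For $j\geq 2a$ its value is $X/F^a\ot Y/F^a$. For $a\geq j$ its value is $(X\ot Y)/F^j$, because $X\ot Y\to X_{<a}\ot Y_{<a}$ is an equivalence on $\gr^i$ for $i<a$. Both regions are cofinal.
\end{proof}

\subsection{The duality map as a completion}
We recall the adic filtration of an algebra; compare \cite{matsuoka}, \cite{GKRW} and \cite{BM}.

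\begin{definition}
The functor $\bR\mapsto\uno\oplus F^1\ov\bR$, from algebras in $\Fil(\cV)$ to algebras in $\cV$, has a left adjoint $A\mapsto\bA$. We call $\bA$ the \emph{adic filtration} of $A$, and set $LA:=\gr^1\bA$.
\end{definition}

\begin{observation}\label{adic}
The adic filtration of $\FF V$ is $\FF(V(1))$. Every algebra is the geometric realization of its canonical resolution by free algebras, and factorization homology preserves sifted colimits. So the following statements reduce to the free case, where they are immediate.
\begin{enumerate}
\item There are equivalences $F^0\bA\simeq A$ and $\gr\bA\simeq\FF(LA(1))$.
\item There is an equivalence $\bBar^n\bA\simeq\uno\oplus\Sigma^nLA(1)$.
\item Adic filtrations commute with colimit-preserving symmetric monoidal functors.
\item If $G$ is an algebra in $\Gr(\cV)$ with $\ov G$ in positive weights, then $F^j\int_{M_\ast}\bG$ lies in weights $\geq j$.
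\end{enumerate}
\end{observation}

The next result is a filtered form of the convergence criterion of \cite{PKD}.

\begin{prop}\label{criterion}
Let $\bR$ be an algebra in $\Fil(\cV)$ with $\gr^0\bR\simeq\uno$, and suppose all tensor powers of $\bBar^n\bR$ are complete. Then $\PD$ is an equivalence for $F^0\bR$ and $M_\ast$ if and only if $\int_{M_\ast}\bR$ is complete. In particular, this applies to every adic filtration.
\end{prop}

\begin{proof}
Form the map $\PD$ for $\bR$ in $\Fil(\cV)$. Its target is complete, by (R3). Suppose $\PD$ is an equivalence for $\gr\bR$. Then the fiber of the filtered map is a constant tower, whose value is $\lim_jF^j\int_{M_\ast}\bR$. Applying $F^0$ gives the assertion.

An adic filtration satisfies the hypotheses, by Observation~\ref{adic}. Its associated graded is free on weight one, so the sum and product of Theorem~\ref{free} agree in $\Gr(\cV)$. This proves the proposition for adic filtrations, in every $\cV$. Applying this case in $\Gr(\cV)$, Observation~\ref{adic}(4) shows that $\PD$ is an equivalence for every graded algebra with augmentation ideal in positive weights. The general case follows.
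\end{proof}

\subsection{The test manifold}
For $0\leq i<n$, let $W^i_\ast$ be $S^i\times\RR^{n-i}$, framed as an open subset of $\RR^n$, with one of its points chosen as the zero-point. Thus $W_\ast=\bigvee_{i<n}W^i_\ast$. Recall that $\bBar^iA$ is an $\cE_{n-i}$-algebra.

\begin{lemma}\label{handles}
There is an equivalence $\int_{W^i_\ast}A\simeq\bBar^iA$.
\end{lemma}

\begin{proof}
Cut $S^i$ into two hemispheres. The piece of $W^i_\ast$ containing the zero-point has factorization homology $\uno$. Excision therefore gives
\[
\int_{W^i_\ast}A~\simeq~\uno\underset{\int_{S^{i-1}\times\RR^{n-i+1}}A}\ot A~,
\]
where the overlap is framed as a subset of the other piece, $\RR^i\times\RR^{n-i}$. The same expression computes the factorization homology of $(\RR^i)^+$ with coefficients in the $\cE_i$-algebra underlying $A$. This is $\bBar^iA$, by (R1).
\end{proof}

\section{Sufficient conditions}

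\subsection{Connective algebras}
In this subsection $\cV$ is as in Theorem~\ref{connective}, and $\pi_d$ takes values in its heart. Nilpotence of $\pi_0\ov A$ means that the multiplication $\pi_0(\ov A^{\ot N})\to\pi_0\ov A$ vanishes for some $N$.

\begin{definition}
A filtered object $X$ is \emph{tame} if each $F^jX$ is connective and each tower $\{\pi_dF^jX\}_j$ is pro-zero.
\end{definition}

\begin{lemma}\label{tame}
Tame objects are complete. They are closed under extensions, geometric realizations and tensor products.
\end{lemma}

\begin{proof}
If $X$ is tame, each tower $\{\tau_{\leq d}F^jX\}_j$ is pro-zero. Left completeness gives $\lim_jF^jX\simeq\lim_d\lim_j\tau_{\leq d}F^jX\simeq 0$. The case of extensions is clear. So is that of realizations, since $\pi_d$ depends only on the $(d+1)$-skeleton. By Lemma~\ref{pro}, the pro-object $\{F^j(X\ot Y)\}$ is an extension of $\{X/F^j\ot F^jY\}$ by $\{F^jX\ot F^0Y\}$. If $X$ and $Y$ are tame, both towers become pro-zero after applying $\tau_{\leq d}$.
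\end{proof}

The middle step of the next proof is the argument of Dwyer \cite{dwyer} for convergence of the Eilenberg--Moore spectral sequence.

\begin{lemma}\label{descend}
Let $\bR$ be an associative algebra in $\Fil(\cV)$ with each $F^j\bR$ connective and $\gr^0\bR\simeq\uno$. Put $R=F^0\bR$. If $\pi_0\ov R$ is nilpotent and $\bBar\bR$ is tame, then $\bR$ is tame.
\end{lemma}

\begin{proof}
Let $\bI_m$ be the $m$-fold tensor power of $\ov\bR$ over $\bR$, and put $I_m=F^0\bI_m$. The cofiber of $\bI_{m+1}\to\bI_m$ is $\bI_m\ot_\bR\uno$. Multiplication retracts the map of left modules $\uno\to\uno\ot_\bR\uno$. Hence $\bI_1\ot_\bR\uno$ is $\bQ:=\Sigma^{-1}\ov{\bBar\bR}$, with $\bR$ acting through $\uno$, and its map to $\uno$ is null. By induction $\bI_m\ot_\bR\uno\simeq\bQ^{\ot m}$. The object $\bQ$ is tame, and therefore so is each $\bR/\bI_m$.

We claim that $\{\pi_dI_m\}_m$ is pro-zero. If a left $R$-module $X$ is restricted along $R\to\uno$, then $I_1\ot_RX\to X$ is null, so $\{I_m\ot_RX\}_m$ is pro-zero. The module $\tau_{\leq d}R$ is a finite extension of such modules: filter each of its homotopy objects by the powers of $\pi_0\ov R$. Since $\pi_dI_m\cong\pi_d(I_m\ot_R\tau_{\leq d}R)$, the claim follows.

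Now fix $j$ and $d$. We have $\gr^i\bI_m\simeq 0$ for $i<m$, so $F^j\bI_m\simeq I_m$ for $m\geq j$. By the claim, $\pi_dF^j\bI_m\to\pi_dF^j\bR$ vanishes for some $m$. Then $\pi_dF^j\bR\to\pi_dF^j(\bR/\bI_m)$ is a monomorphism. As $\bR/\bI_m$ is tame, $\pi_dF^{j'}\bR\to\pi_dF^j\bR$ vanishes for large $j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connective}, sufficiency]
Resolving $A$ by free algebras on connective objects shows that each $F^j\bA$ is connective. The object $\bBar^n\bA$ is tame, by Observation~\ref{adic}(2). For $i\geq 1$ we have $\pi_0\ov{\bBar^iA}=0$. So Lemma~\ref{descend} applies in turn to $\bBar^{n-1}\bA,\dots,\bBar\bA,\bA$, and shows that $\bA$ is tame. By (R2) and Lemma~\ref{tame}, $\int_{M_\ast}\bA$ is tame, hence complete. We conclude by Proposition~\ref{criterion}.
\end{proof}

\subsection{Coconnective algebras}
The following is essentially in \cite[\S3]{PKD}. We give a proof in order to make clear that it needs no finiteness hypothesis.

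\begin{prop}\label{coconnective}
If $A$ is an algebra over a field $\Bbbk$ and $\ov A\leq -n$, then $\PD$ is an equivalence for every $M_\ast$.
\end{prop}

\begin{proof}
We first find integers $c_i\to\infty$ such that $\Conf_i(M_\ast)\ot_{\Sigma_i}V^{\ot i}\leq -c_i$ for all $V\leq -n$. By passing to filtered colimits we may assume $V$ is finite dimensional. By Theorem~\ref{free} and (R3), the complex in question is dual to the weight $i$ part of $\int_{M_\ast^\neg}D$, where $D$ is the weightwise dual of the coalgebra $\Bbbk\oplus\Sigma^nV(1)$.

Say a connective graded complex is \emph{bounded by $f$} if its homology in degrees $\leq d$ lies in weights $\leq f(d)$, for all $d$. The algebra $D$ is connective and bounded by $1$. If $X$, $R$ and $Y$ are bounded by $f$, then $X\ot_RY$ is bounded by $d\mapsto(d+2)f(d)$, since only simplicial degrees $\leq d$ contribute. By (R2), $\int_{M_\ast^\neg}D$ is bounded by a function independent of $V$. This gives the $c_i$.

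Now give $A$ the increasing filtration $\Bbbk\to A=A=\cdots$. Its associated graded algebra $G$ has $\ov G\simeq\ov A(1)$. If $\ov R\leq -m$ with $m\geq 1$, the bar complex shows that $\ov{\bBar R}\leq 1-m$. Hence $LG\leq -n$. By Observation~\ref{adic}(3), $F^j\int_{M_\ast}\bA$ has an exhaustive increasing filtration with associated graded $F^j\int_{M_\ast}\bG$. By Observation~\ref{adic}(1) and~(4), the latter is, in each weight, a finite extension of the complexes $\Conf_i(M_\ast)\ot_{\Sigma_i}(LG)^{\ot i}$ with $i\geq j$. So $F^j\int_{M_\ast}\bA\leq-\min_{i\geq j}c_i$, and $\int_{M_\ast}\bA$ is complete.
\end{proof}

\section{Necessary conditions}

Throughout this section we fix the following.
\begin{itemize}
\item A field $\Bbbk$.
\item An $\cE_n$-algebra $A$ over $\Bbbk$. We write $H_i:=\pi_\ast\bBar^iA$ for $0\leq i<n$.
\end{itemize}

\subsection{Finiteness of filtrations}
For a filtered complex $X$, let $F^j\pi_dX$ be the image of $\pi_dF^jX\to\pi_dF^0X$.

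\begin{lemma}\label{finite}
If $X$ and $X\ot X$ are complete, then for each $d$ we have $F^j\pi_dX=0$ for all large $j$.
\end{lemma}

\begin{proof}
Put $U^j=F^j\pi_dX$. Lemma~\ref{pro} gives $F^0X\ot F^0X\simeq\lim_j(X/F^j)^{\ot 2}$.

Suppose the $U^j$ do not stabilize. Choose $j_1<j_2<\cdots$ and $u_r\in U^{j_r}\smallsetminus U^{j_{r+1}}$. The classes
\[
\sum_{r<m}u_r\ot u_r~\in~\pi_{2d}\bigl((X/F^{j_m})^{\ot 2}\bigr)
\]
are compatible. By the Milnor sequence they come from one element of $\pi_\ast F^0X\ot\pi_\ast F^0X$, and this element has finite tensor rank. But the $m$-th class has rank $m-1$, because $u_1,\dots,u_{m-1}$ are linearly independent modulo $U^{j_m}$. This is a contradiction, so the $U^j$ stabilize.

Now let $u\in\bigcap_jU^j$. The map $u\ot-\colon\Sigma^dF^0X\to F^0X\ot F^0X$ is the limit of maps $\Sigma^dX/F^j\to(X/F^j)^{\ot 2}$, each of which is zero on homology. So it vanishes on the $\lim^1$ term of the Milnor sequence. That term is $\bigcap_jU^j$. Thus $u\ot u=0$, and $u=0$.
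\end{proof}

\begin{definition}
A graded augmented algebra with augmentation ideal $\fm$ is \emph{degreewise nilpotent} if, for each $d$, the power $\fm^j$ vanishes in degree $d$ for all large $j$.
\end{definition}

\begin{cor}\label{nilpotent}
Let $N_\ast=W^{i_1}_\ast\vee\dots\vee W^{i_r}_\ast$. If $\PD$ is an equivalence for $N_\ast\vee N_\ast$, then $H_{i_1}\ot\dots\ot H_{i_r}$ is degreewise nilpotent.
\end{cor}

\begin{proof}
Let $X=\bigotimes_s\bBar^{i_s}\bA$. By Proposition~\ref{criterion} and Lemma~\ref{handles}, $X\ot X$ is complete, and so is its retract $X$. Since $X$ is a filtered associative algebra with $\gr^0X\simeq\Bbbk$, we have $\fm^j\subset F^j\pi_\ast X$. Apply Lemma~\ref{finite}.
\end{proof}

The case $X=\bA$ shows that duality on $\RR^n\sqcup\RR^n$ forces $\pi_0\ov A$ to be nilpotent. This finishes the proof of Theorem~\ref{connective}. The next lemma reduces the other two theorems to statements about bar constructions.

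\begin{lemma}\label{ends}
Let $n\geq 2$, and suppose $\PD$ is an equivalence for $W_\ast\vee W_\ast$. If $\ov{\bBar A}\geq 1$, then condition~(3a) holds. If $\ov{\bBar^{n-1}A}\leq -1$, then condition~(3b) holds.
\end{lemma}

\begin{proof}
The filtration $\bA$ is complete, being a retract of $\int_{W_\ast\vee W_\ast}\bA$. Its layers are $\gr^j\bA\simeq\Conf_j(\RR^n_+)\ot_{\Sigma_j}(LA)^{\ot j}$.

In the first case $\ov{\bBar^nA}\geq n$, so $LA$ and all the layers are connective. Thus $A$ is the limit of a tower of connective complexes whose maps are surjective on $\pi_0$, and so is connective. Nilpotence follows from Corollary~\ref{nilpotent}.

In the second case $\ov{\bBar^nA}\leq 0$, so $LA\leq -n$. The space of unordered configurations of $j\geq 1$ points in $\RR^n$ has the homotopy type of a complex of dimension $(n-1)(j-1)$. Hence $\gr^j\bA\leq 1-n-j\leq -n$, and $\ov A\leq -n$ by completeness.
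\end{proof}

\subsection{Dimensions three and higher}
We recall the bar spectral sequence of an $\cE_2$-algebra $R$; see \cite{clark}. The product on $\bBar R$ is the shuffle map followed by the bar construction of the multiplication of $R$. Both are maps of coalgebras and respect the increasing filtration by word length. So $\pi_\ast\bBar R$ is a bialgebra, and there is a strongly convergent spectral sequence
\begin{equation}\label{bss}
E^2_s=\Tor_s^{\pi_\ast R}(\Bbbk,\Bbbk)~\Longrightarrow~\pi_\ast\bBar R~.
\end{equation}
Its pages are Hopf algebras, connected with respect to $s$ and graded-commutative with respect to total degree. For the structure theory of such Hopf algebras we refer to \cite{MM}, and to \cite{may} for the removal of finite type hypotheses.

\begin{proof}[Proof of Theorem~\ref{main} for $n\geq 3$]
For every $n$, (3) implies (1) by Theorem~\ref{connective} and Proposition~\ref{coconnective}, and (1) implies (2). Assume (2). Then $\PD$ is also an equivalence for the retract $W_\ast\vee W_\ast$.

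By Leray's theorem, a connected graded-commutative Hopf algebra in characteristic zero is free as a graded-commutative algebra. So for $1\leq i<n$ the word length filtration satisfies $\gr H_i\cong\Sym(V_i)$, for some graded vector space $V_i$. If $i\leq n-2$, then $H_i$ is itself graded-commutative, and lifting generators gives $H_i\cong\Sym(V_i)$. In that case the $E^2$-page of~(\ref{bss}) for $R=\bBar^iA$ is $\Sym(\Sigma V_i)$. It is generated in filtration one, so the spectral sequence collapses. Putting $V=V_1$, we obtain
\[
\gr(H_1\ot\dots\ot H_{n-1})~\cong~\Sym(V\oplus\Sigma V\oplus\dots\oplus\Sigma^{n-2}V)~.
\]

Suppose $V$ is nonzero in some degree $\leq 0$, and also in some degree $\geq 2-n$. Then $V\oplus\Sigma V$ contains a nonzero $x$ of even degree $\leq 0$, and $\Sigma^{n-3}V\oplus\Sigma^{n-2}V$ contains a nonzero $y$ of even degree $\geq 0$. Some nonconstant monomial $x^ay^b$ has degree zero. It is not nilpotent, so neither is a lift of it to the augmentation ideal of $H_1\ot\dots\ot H_{n-1}$. This contradicts Corollary~\ref{nilpotent}.

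Hence $V\geq 1$ or $V\leq 1-n$. That is, $\ov{\bBar A}\geq 1$ or $\ov{\bBar^{n-1}A}\leq -1$. Lemma~\ref{ends} gives (3).
\end{proof}

\subsection{Dimension two}
In this subsection $n=2$ and $\Bbbk$ has characteristic zero. The previous argument now controls only the even part of $V$, and we must find the remaining polynomial families elsewhere.

By formality of the little disks operad \cite{tamarkin}, we may represent $A$ by a cellular differential graded Gerstenhaber algebra. Then $\bA$ is its filtration by word length in the generators. The underlying associative algebra is an $A_\infty$-algebra whose operations $m_r$ are universal Gerstenhaber expressions. Here $m_2$ is the commutative product, and $m_r$ involves exactly $r-2$ brackets, for degree reasons. The next lemma is related to the linear part of the quantization of Lie bialgebras in \cite{tamarkin2}.

\begin{lemma}\label{compare}
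As a filtered complex, $\bBar\bA$ is isomorphic to the bar complex of the underlying commutative algebra of $\bA$.
\end{lemma}

\begin{proof}
Apart from the internal differential, the two bar complexes have differentials $b=b_2+b_3+\cdots$ and $b_2$, where $b_r$ is induced by $m_r$. We show these are conjugate by a universal operation.

Let $C(r)$ be the multilinear part of the bar complex of the free Gerstenhaber algebra on $x_1,\dots,x_r$ of degree zero. A universal operation on bar complexes is determined by its values on the words $[x_1|\cdots|x_r]$. So these operations form the graded algebra $\mathcal O=\prod_r\Sigma^{-r}C(r)$.

A free Gerstenhaber algebra is the symmetric algebra on Lie words, and a Lie word with $m$ letters has degree $m-1$. The $b_2$-homology of its bar complex is the symmetric algebra on the suspended Lie words. So the homology of $(C(r),b_2)$ is concentrated in degree $r$. Filtering by $r$ shows that $(\mathcal O,[b_2,-])$ has no homology in degree $-1$.

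Suppose $b=b_2+\beta+\cdots$, where $\beta$ involves exactly $t\geq 1$ brackets and the omitted terms involve more. Then $b^2=0$ gives $[b_2,\beta]=0$. So $\beta=[b_2,\gamma]$ for some $\gamma$ of degree zero involving $t$ brackets, and conjugation by $1+\gamma$ removes $\beta$. An element of $C(r)$ involves at most $r-1$ brackets, so these conjugations converge. The resulting operation commutes with the internal differential and preserves the filtration, as does its inverse.
\end{proof}

Choose a quasi-isomorphism $B\to A$ of commutative algebras in which $B$ is a \emph{cell algebra}. This means that $B$ is free graded-commutative on a well-ordered set of generators in $\ov B$, and the differential of each generator involves only earlier ones. Put $T=\pi_\ast(\ov B/\ov B^2)$. The homology of the commutative bar complex is the algebra $\Sym(\Sigma T)$.

For $x$ of even degree, $\Bbbk[\![x]\!]$ denotes the graded algebra $\lim_m\Bbbk[x]/x^m$ with zero differential. The following is proved in \S\ref{appendix}.

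\begin{prop}\label{periodic}
Let $f\colon B\to\Bbbk[\![x]\!]$ be a map from a cell algebra which induces a nonzero map $T\to(x)/(x^2)$. Then there are a finite cell $B$-module $P$ and integers $m,N\geq 1$ with the following property. For each $j\geq N$, the subcomplex $\ov B^{j-N}P$ contains a cycle of degree $jm|x|$ which is not a boundary in $P$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} for $n=2$]
Assume (2). Then $\bA^{\ot a}\ot(\bBar\bA)^{\ot b}$ is complete for $a,b\leq 4$. Call an integer $e$ a \emph{period} if there are an integer $N$ and a filtered complex $X$, built from $\bA$ or from $\bBar\bA$ by finitely many shifts and cofibers, such that
\[
F^{j-N}\pi_{je}X\neq 0\qquad\text{for all }j\geq N~.
\]

There cannot be periods $e\leq 0\leq e'$. Indeed, let $X$ and $X'$ witness them. Let $Y$ be $X$ if $e=0$, be $X'$ if $e<0=e'$, and be $X\ot X'$ otherwise. Then $F^j\pi_0Y\neq 0$ for all $j$, while $Y$ and $Y\ot Y$ are complete. This contradicts Lemma~\ref{finite}.

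There are two sources of periods.
\begin{itemize}
\item Suppose $T_d\neq 0$ with $d$ odd. Then $\Sym(\Sigma T)$ has a polynomial generator of degree $d+1$, and its $j$-th power lies in $F^j$. By Lemma~\ref{compare}, $d+1$ is a period.
\item Suppose $T_d\neq 0$ with $d$ even, and $T_{rd+1}=0$ for all $r\geq 2$. Choose a map $B\to\Bbbk[x]/x^2$, with $|x|=d$, which is nonzero on $T_d$. The obstruction to lifting a map from $\Bbbk[x]/x^r$ to $\Bbbk[x]/x^{r+1}$ is a linear functional on $T_{rd+1}$. So our map lifts to $\Bbbk[\![x]\!]$. Proposition~\ref{periodic} shows that $md$ is a period for some $m\geq 1$, witnessed by $P\ot_B\bA$.
\end{itemize}

If there is no period $\leq 0$, the first item shows that $T$ vanishes in odd degrees $\leq -1$. The second then shows that it vanishes in even degrees $\leq -2$. So $\ov{\bBar A}\geq 1$. If there is no period $\geq 0$, then in the same way $T$ vanishes in odd degrees $\geq -1$ and in even degrees $\geq 0$. So $\ov{\bBar A}\leq -1$. Lemma~\ref{ends} gives (3).
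\end{proof}

\subsection{Positive characteristic}
In characteristic $p$ polynomial families can be truncated. We show that each truncation starts a new family, in the manner of Browder's infinite implications \cite{browder}. In the next two lemmas $\Bbbk$ is perfect of characteristic $p$. The first is a version of Borel's theorem.

\begin{lemma}\label{borel}
A degreewise nilpotent graded-commutative bialgebra $H$ is isomorphic, as an augmented algebra, to $\bigotimes_\alpha\Bbbk[y_\alpha]/(y_\alpha^{g_\alpha})$. The height $g_\alpha$ is $2$ if $p$ and $|y_\alpha|$ are odd, and lies in $\{p,p^2,\dots,\infty\}$ otherwise.
\end{lemma}

\begin{proof}
Filter $H$ by the powers of its augmentation ideal $\fm$. The connected Hopf algebra $\gr H$ is generated by the primitives $\fm/\fm^2$. So its primitives are spanned by iterated $p$-th powers of these. It has the stated form, for a basis of $\fm/\fm^2$ adapted to the kernels of the iterated $p$-th power maps. By degreewise nilpotence, it is enough to lift this basis to $H$ without changing heights.

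Let $q$ be a power of $p$, and let $K\subset H$ be the sub-bialgebra spanned by $q$-th powers of homogeneous elements, with the induced filtration. A Hopf subalgebra of a primitively generated connected Hopf algebra is primitively generated. Since $\gr^jK=0$ for $0<j<q$, it follows that $\gr K$ is generated by the $q$-th powers of elements of $\fm/\fm^2$. With degreewise nilpotence this gives $K\cap\fm^{q+1}=(K\cap\fm)^2$. So if $y^q\in\fm^{q+1}$, then $y^q=w^q$ for some $w\in\fm^2$, and $(y-w)^q=0$.
\end{proof}

\begin{lemma}\label{implication}
Let $R$ be an $\cE_2$-algebra with $\pi_\ast R\cong\bigotimes_\alpha\Bbbk[y_\alpha]/(y_\alpha^{g_\alpha})$ as in Lemma~\ref{borel}. Suppose one of the generators has degree $d$ and finite height $g$. Put $e=d+1$ if $p$ and $d$ are odd, and $e=gd+2$ otherwise. Then there is $h\in\{p,p^2,\dots,\infty\}$ with the following properties.
\begin{enumerate}
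\item The $E^\infty$-page of~(\ref{bss}) has linearly independent indecomposables of total degrees $p^je$, for $1\leq p^j<h$.
\item If $h$ is finite, then some $y_\alpha$ has degree $he-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(E_r,d_r)$ be the dual spectral sequence, with the same indexing of degrees. Each bidegree is a linearly compact vector space, and bases and tensor products are meant topologically. The Hopf algebra $E_2=\Ext_{\pi_\ast R}(\Bbbk,\Bbbk)$ has one tensor factor for each generator $y$. It is
\[
\Lambda[\sigma_y]~,\qquad\Bbbk[\sigma_y]~,\qquad\text{or}\qquad\Lambda[\sigma_y]\ot\Bbbk[\phi_y]~,
\]
according as the height $g_y$ is $\infty$, $2$, or neither. The class $\sigma_y$ has filtration $1$ and degree $|y|+1$. The class $\phi_y$ has filtration $2$ and degree $g_y|y|+2$. Both are primitive.

Let $U_r$ be the part of $E_r$ of filtration $1$ and odd degree. We prove the following by induction on $r$.
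\begin{itemize}
\item[$(\dagger)$] There is a subalgebra $S_r=\bigotimes_\beta\Bbbk[x_\beta]/(x_\beta^{h_\beta})$ of $E_r$, with $x_\beta$ primitive of even degree and filtration $s_\beta\leq 2$. Each $h_\beta$ is $\infty$ or a power of $p$ with $s_\beta h_\beta\leq r$. Squares of elements of $U_r$ lie in $S_r$, and $E_r$ is free over $S_r$ on the square-free monomials in a basis of $U_r$.
\end{itemize}
For $r=2$, take as the $x_\beta$ the classes $\phi_y$, the even $\sigma_y$, and the nonzero squares of odd $\sigma_y$.

Assume $(\dagger)$ for $r$. The primitives of $E_r$ are then spanned by $U_r$ and the $x_\beta^{p^j}$. The differential preserves primitives, changes parity, and raises filtration by $r$. So $d_rx_\beta=0$. Also $d_rU_r$ lies in the span of the powers $x_\beta^{q_\beta}$ of filtration $r+1$, where $q_\beta$ is a power of $p$ and $h_\beta=\infty$. Since $\Bbbk$ is perfect, we can change these generators so that $d_rU_r$ has a basis consisting of some of the $x_\beta^{q_\beta}$. The change is linear, except that for $p=2$ we may add squares of generators of filtration $1$ to generators of filtration $2$. Now $(E_r,d_r)$ is the Koszul complex of this regular sequence, tensored with the square-free monomials in $\ker(d_r|U_r)$. This proves $(\dagger)$ for $r+1$, with $S_{r+1}=S_r/(d_rU_r)$.

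The given generator $y$ provides a non-nilpotent primitive $x\in S_2$ of degree $e$ and filtration $s\leq 2$, namely $\sigma_y$, $\sigma_y^2$ or $\phi_y$. It is a permanent cycle. If it is non-nilpotent on every page, put $h=\infty$. Otherwise it first becomes nilpotent on some $E_{r+1}$. By the description of $S_{r+1}$, the number $h=(r+1)/s$ is then a power of $p$, and $0\neq x^h\in d_rU_r$. So $U_r$ is nonzero in degree $he-1$, which gives (2). Lower powers of $x$ have filtration $\leq r$, so they are not hit on this page or later. In either case the $x^{p^j}$ with $p^j<h$ are nonzero primitives of $E_\infty$ in distinct filtrations. Dualizing gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charp}]
Put $S=H_1\ot\dots\ot H_{n-1}$. By Corollary~\ref{nilpotent}, every tensor power of $S$ is degreewise nilpotent. This is all we use for the first assertion, so we may extend scalars and assume $\Bbbk$ is perfect.

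Fix $1\leq i\leq n-2$. Lemma~\ref{borel} applies to $H_i$, and Lemma~\ref{implication} to $R=\bBar^iA$. Let $Z\subset H_i\ot H_{i+1}$ consist of the nonzero powers $y_\alpha^{p^j}$, together with lifts to $\ov H_{i+1}$ of a basis of the indecomposables of $E^\infty$. A product of distinct elements of $Z$ is nonzero. For $H_i$ this is clear. For $E^\infty$ it holds because, after filtering by powers of the augmentation ideal, the product becomes one of linearly independent primitives. In particular, only finitely many elements of $Z$ have degree zero.

Start with a generator of $H_i$ of degree $d$. Lemma~\ref{implication} gives a sequence of degrees of elements of $Z$,
\[
d,~pd,~p^2d,\dots;\qquad e,~pe,~p^2e,\dots;\qquad d'=he-2,~pd',\dots~.
\]
Here each block stops at the relevant height, and we repeat the construction from $d'$. Consecutive terms $t,t'$ satisfy $|t'|\leq p|t|+2$. If $d\geq 0$, then $e>0$ and $d'>d$. If $d<0$, then $e\leq 0$ and $d'<d$. No block is an infinite string of zeros. So the sequence tends to $+\infty$ if $d\geq 0$, and to $-\infty$ if $d<0$.

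Passing to a subsequence, we obtain degrees $t_1,t_2,\dots$ of one sign with $0<|t_m|<|t_{m+1}|\leq(p+2)|t_m|$. By repeated division with remainder, every integer of that sign is within $|t_1|$ of a sum $\sum c_mt_m$ with $0\leq c_m<p+2$. The algebra $S^{\ot(p+2)}$ is nonzero in each such degree. Moreover, no power of $\ov S$ vanishes.

Suppose $\bBar A$ is not connective and $\bBar^{n-1}A$ is not coconnective. Then $H_1$ has a generator of negative degree. Also $H_{n-2}$ has a generator of degree $\geq 0$, since $\ov{\bBar^{n-2}A}\leq -1$ would give $\bBar^{n-1}A\leq 0$. So there is a constant $c$ such that $S^{\ot(p+2)}$ is nonzero in a degree within $c$ of any given integer. For each $j$, tensor a nonzero homogeneous element of $\ov S^j$ with a nonzero element of $S^{\ot(p+2)}$ of nearly opposite degree. The result has degree in $[-c,c]$. This contradicts degreewise nilpotence of $S^{\ot(p+3)}$.

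This proves the first assertion. The second follows from it and Lemma~\ref{ends}.
\end{proof}

\subsection{Examples}
The first example shows that the main theorem of \cite{ZP} does not extend verbatim to chain complexes, even for closed manifolds.

\begin{example}\label{ex.circle}
Let $\Bbbk$ have characteristic zero, let $n\geq 2$, and let $A=\Sym(\Sigma^{-1}\Bbbk)$ be the cochain algebra of the circle, filtered by polynomial degree. Factorization homology of a commutative algebra is a tensoring \cite{fact}, so
\[
\int_{M_\ast}A~\simeq~\Sym\bigl(\Sigma^{-1}\ov{\sf H}_\ast(M_\ast;\Bbbk)\bigr)~.
\]
This is complete if and only if $\ov{\sf H}_1(M_\ast;\Bbbk)=0$. In particular the tensor powers of $\bBar^nA$ are complete, so Proposition~\ref{criterion} applies. Thus $\PD$ is an equivalence on all wedge sums of copies of $\RR^n_+$ and $(\RR^n)^+$, but not on the torus.
\end{example}

\begin{example}\label{ex.one}
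Let $n=1$, and let $A=\Bbbk\oplus V$ be the trivial square-zero extension by any complex $V$. We use the notation of Lemma~\ref{descend}. The bimodule $A$ is an extension of two bimodules on which $A$ acts through $\Bbbk$, so $I_{m+2}\to I_m$ is null as a map of bimodules. The objects $\bA/\bI_m$ and $\HH(\bA;\bA/\bI_m)$ vanish in high filtration, being finite extensions of the $\bQ^{\ot i}$ and of the $\bQ^{\ot i}\ot\bBar\bA$. The last paragraph of that proof now shows that the towers $\bA$ and $\HH(\bA)$ are pro-zero, uniformly in the degree.

The same holds for $\bBar\bA$, and the property passes to tensor products by Lemma~\ref{pro}. Every $\int_{M_\ast}\bA$ is a tensor product of copies of these three objects. So $\PD$ is an equivalence for all zero-pointed $1$-manifolds. Taking $V=\Sigma\Bbbk\oplus\Sigma^{-1}\Bbbk$ shows that Theorem~\ref{main} fails for $n=1$.
\end{example}

\begin{example}
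Let $\Bbbk$ have characteristic $p$, and let $A={\sf C}_\ast(\Omega^nX;\Bbbk)$. The augmentation ideal of a group algebra over $\Bbbk$ is nilpotent exactly when the group is a finite $p$-group. By Theorem~\ref{connective}, $\PD$ is an equivalence for every $M_\ast$ if and only if $\pi_nX$ is a finite $p$-group.
\end{example}

\section{Appendix: polynomial families on finite modules}\label{appendix}

Here we prove Proposition~\ref{periodic}. The field $\Bbbk$ has characteristic zero, and all algebras are commutative.

\subsection{A normal form}
The following lemma is modeled on the Kostant--Rosenlicht theorem, that orbits of a unipotent group on an affine variety are closed \cite{rosenlicht}. The generators of weight zero play the role of coordinates on an orbit.

\begin{lemma}\label{normal}
Let $B'$ be a cell algebra with finitely many generators. After subtracting from each generator a polynomial without constant term in the earlier ones, we can give each odd generator weight $1$, and each even generator weight $0$ or $2$, so that the following hold.
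\begin{enumerate}
\item For each generator $z$, every monomial of $dz$ has greater weight than $z$.
\item Let $R$ and $M$ be the parts of weights $0$ and $1$, so that $R$ is a polynomial ring and $M$ a free $R$-module. The component $\delta\colon R\to M$ of $d$ induces a split injection $\Omega^1_R\to M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We adjoin one generator $z$ at a time. Note that parity agrees with weight modulo $2$. Let $\theta_w$ be the weight $w$ part of the cycle $dz$.

If $z$ is odd, then $\delta\theta_0=0$. By (2), $\theta_0$ is constant, and so it is zero. Both conditions persist.

Let $z$ be even. The component $\delta\colon M\to\Lambda^2_RM$ of $d$ satisfies the Leibniz rule, and it kills $\delta R$ and $\theta_1$. Write $M=\Omega^1_R\oplus Q$ and $\theta_1=\omega+\nu$. On $\Omega^1_R$ the map $\delta$ is the de Rham differential. Its component $Q\to\Omega^1_R\ot_RQ$ is a connection on the finite projective module $Q$, for which $\nu$ is horizontal. So the ideal $\{\lambda(\nu)\mid\lambda\in Q^\vee\}$ of $R$ is stable under all partial derivatives. It is therefore $R$ or $0$.

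If it is $R$, then $\nu$ spans a free summand of $Q$, and we give $z$ weight $0$. If it is $0$, then $\nu=0$ and $\omega$ is closed. By the Poincar\'e lemma, $\omega=\delta F$ for a homogeneous $F\in R$ without constant term. We replace $z$ by $z-F$, whose differential has weight $\geq 3$, and give it weight $2$. In both cases (1) and (2) persist.
\end{proof}

\subsection{Proof of Proposition~\ref{periodic}}
We find a generator which becomes a cycle after a nilpotent correction.

Choose a cycle in $\ov B/\ov B^2$ on which $f$ is nonzero. It lies in a cell subalgebra with finitely many generators, which we put in the form of Lemma~\ref{normal}. The linear part of $d$ is injective on the span of the weight $0$ generators, by (2), and vanishes on the weight $2$ generators, by (1). So our cycle is a combination of weight $2$ generators.

Let $a$ be the first generator of weight $2$ with $f(a)\neq 0$. Then $|a|=m|x|$ for some $m\geq 1$. Let $B_0$ be the subalgebra on the generators preceding $a$, and let $R$ be its weight $0$ part, with zero differential. The projection $B_0\to R$ is a chain map. The restriction $f|B_0$ factors through it, because $f$ kills all odd elements and the weight $2$ generators of $B_0$.

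For each generator $z$ of $B_0$ of positive weight, introduce a variable $sz$ of degree $|z|+1$. Put
\[
K~=~R\ot\Sym(sz,\,dsz)~.
\]
Give $dsz$ the weight of $z$, and $sz$ weight one less. The differential of $K$ has weight $1$, and the standard contraction $h$ of $K$ onto $R$ has weight $-1$. Define an algebra map $\iota\colon B_0\to K$ recursively by
\[
\iota(z)~=~z'+h\iota(dz)~,
\]
where $z'=z\in R$ if $z$ has weight $0$, and $z'=dsz$ otherwise. By induction $\iota$ does not lower weights, and $\iota(dz)$ is a cycle of positive weight. Hence $dh\iota(dz)=\iota(dz)$. So $\iota$ is a chain map, and it commutes with the projections to $R$.

The correction $h\iota(dz)$ involves only variables attached to generators preceding $z$. Therefore $K$ is obtained from $B_0$ by successively adjoining the free variables $sz$. In particular it is a union of finite cell $B_0$-modules.

The element $\eta=h\iota(da)$ has weight $\geq 2$ and satisfies $d\eta=\iota(da)$. The only even variables of $K$ of positive weight are the $dsz$ with $z$ of weight $2$. So a monomial of $\eta$ with no odd factor has the form $dsz\cdot\mu$ for such a $z$. Subtracting the boundary $d(sz\cdot\mu)$ replaces it by $sz\cdot d\mu$, which has the odd factor $sz$. We may thus assume that every monomial of $\eta$ has an odd factor. Then $\eta$ projects to zero in $R$, and $\eta^N=0$ for some $N$.

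Now $a-\eta$ is a cycle in $K\ot_{B_0}B$. The map $K\ot_{B_0}B\to\Bbbk[\![x]\!]$ induced by $f$ sends $(a-\eta)^j$ to $f(a)^j\neq 0$, so no power of this cycle is a boundary. Choose a finite cell submodule $P_0\subset K$ containing $1,\eta,\dots,\eta^{N-1}$, and put $P=P_0\ot_{B_0}B$. For $j\geq N$ we have
\[
(a-\eta)^j~=~\sum_{i<N}\binom ji(-\eta)^i\,a^{j-i}~\in~\ov B^{j-N}P~.
\]
These are the required cycles. \qed

\begin{thebibliography}{GKRW}

\bibitem[Am]{amabel} Amabel, Araminta. Poincar\'e/Koszul duality for general operads. arXiv:1910.09076.

\bibitem[AF1]{fact} Ayala, David; Francis, John. Factorization homology of topological manifolds. J. Topol. 8 (2015).

\bibitem[AF2]{PKD} Ayala, David; Francis, John. Poincar\'e/Koszul duality. Comm. Math. Phys. 365 (2019). arXiv:1409.2478.

\bibitem[AF3]{ZP} Ayala, David; Francis, John. Zero-pointed manifolds. J. Inst. Math. Jussieu 20 (2021). arXiv:1409.2857.

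\bibitem[BM]{BM} Brantner, Lukas; Mathew, Akhil. Deformation theory and partition Lie algebras. arXiv:1904.07352.

\bibitem[Br]{browder} Browder, William. Torsion in $H$-spaces. Ann. of Math. 74 (1961).

\bibitem[Cl]{clark} Clark, Allan. Homotopy commutativity and the Moore spectral sequence. Pacific J. Math. 15 (1965).

\bibitem[Dw]{dwyer} Dwyer, William. Strong convergence of the Eilenberg--Moore spectral sequence. Topology 13 (1974).

\bibitem[GKRW]{GKRW} Galatius, S{\o}ren; Kupers, Alexander; Randal-Williams, Oscar. Cellular $E_k$-algebras. arXiv:1805.07184.

\bibitem[He]{heuts} Heuts, Gijs. Koszul duality and a conjecture of Francis--Gaitsgory. arXiv:2408.06173.

\bibitem[Lu]{HA} Lurie, Jacob. Higher algebra. 2017.

\bibitem[Mat]{matsuoka} Matsuoka, Takuo. Koszul duality for locally constant factorization algebras. arXiv:1409.6945.

\bibitem[May]{may} May, J. Peter. Some remarks on the structure of Hopf algebras. Proc. Amer. Math. Soc. 23 (1969).

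\bibitem[MM]{MM} Milnor, John; Moore, John. On the structure of Hopf algebras. Ann. of Math. 81 (1965).

\bibitem[Ro]{rosenlicht} Rosenlicht, Maxwell. On quotient varieties and the affine embedding of certain homogeneous spaces. Trans. Amer. Math. Soc. 101 (1961).

\bibitem[Ta1]{tamarkin} Tamarkin, Dmitry. Formality of chain operad of little discs. Lett. Math. Phys. 66 (2003).

\bibitem[Ta2]{tamarkin2} Tamarkin, Dmitry. Quantization of Lie bialgebras via the formality of the operad of little disks. Geom. Funct. Anal. 17 (2007).

\end{thebibliography}

\end{document}
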